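\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{set}[thm]{Setting}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{ex}[thm]{Example}

\def\A{\mathcal{A}}
\def\F{\mathcal{F}}
\def\J{\mathcal{J}}
\def\L{\mathcal{L}}
\def\Q{\mathcal{Q}}
\def\R{\mathcal{R}}
\def\S{\mathcal{S}}
\def\a{\mathfrak{a}}
\def\bb{\mathfrak{b}}
\def\cc{\mathfrak{c}}
\def\g{\mathfrak{g}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\fitt}{Fitt}
\DeclareMathOperator{\depth}{depth}
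\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Proj}{Proj}

\title{Rees algebras of linearly presented ideals and modules\\ without a rank condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a linearly presented module of projective dimension one over $k[x_1,\ldots,x_d]$, for instance a linearly presented perfect ideal of height two. Beyond the condition $G_d$, the known general descriptions of the Rees algebra $\R(E)$ require the presentation matrix to have rank one modulo an ideal of variables. We remove this requirement. In the first part, we describe the defining ideal of $\R(E)$ under $G_s$, for every $s\geq 2$. In the second part, we show that if $E$ satisfies $G_{d-1}$, then it is of fiber type and has linear powers. Moreover, $\R(E)$ is then Cohen--Macaulay if and only if its special fiber is, if and only if it is so locally on the punctured spectrum. Each of these statements fails under $G_{d-2}$. We also answer a question of Costantini, Price, and Weaver in the negative.
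\end{abstract}

\maketitle

\section{Introduction}

Let $I=(f_1,\ldots,f_n)$ be an ideal of $R=k[x_1,\ldots,x_d]$ generated by forms of the same degree. The Rees algebra $\R(I)=R[It]$ is the coordinate ring of the graph of the rational map defined by the $f_i$, and the special fiber ring $\F(I)$ is the coordinate ring of its image. Finding implicit equations for the graph amounts to finding the \textit{defining ideal} $\J$ in a presentation $\R(I)\cong R[T_1,\ldots,T_n]/\J$. The syzygies of $I$ supply the subideal $\L$ which defines the symmetric algebra, and the problem is to account for the rest of $\J$. The same problem arises for the Rees algebra $\R(E)$ of a module.

A basic test case is that of a perfect ideal of height two, or more generally a module of projective dimension one, whose presentation matrix $\varphi$ has linear entries. Here the answer depends on the condition $G_s$, which bounds the local number of generators in codimension less than $s$. Under $G_d$, the Rees algebra is Cohen--Macaulay and $\J=\L+I_d(B)$, where $B$ is the Jacobian dual of $\varphi$. This is due to Morey and Ulrich \cite{MU96} for ideals, and to Simis, Ulrich, and Vasconcelos \cite{SUV03} for modules.

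The first results under $G_{d-1}$ are those of Nguyen \cite{Nguyen14,Nguyen17}. Costantini, Price, and Weaver \cite{CPW} extended them to any number of variables and generators, and to modules, assuming that $\varphi$ has rank one modulo $\p=(x_1,\ldots,x_{d-1})$. They proved that $\R(E)$ is then Cohen--Macaulay, and that $\J=\L:\p$ is obtained from $\L$ by adding the maximal minors of a submatrix of $B$. In \cite{CPW2} they treated modules satisfying $G_s$ for which $\varphi$ has rank one modulo $(x_1,\ldots,x_s)$. For higher rank, Doria, Ramos, and Simis \cite{DRS18} studied ideals in three variables, and proved the fiber type and Cohen--Macaulay properties for several families. Almost linear matrices in three variables are considered in \cite{Kumar}.

In this paper we impose no condition on the rank of $\varphi$. Our first result holds for every $s\geq2$. Since a perfect ideal of height two always satisfies $G_2$, it applies to all such ideals with a linear presentation.

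\begin{thmx}[Theorem~\ref{general}]\label{thmA}
Let $k$ be an infinite field and let $E$ be an $R$-module of projective dimension one and positive rank, with a linear presentation matrix $\varphi$. Assume that $E$ satisfies $G_s$, where $2\leq s\leq d$, and that the coordinates are general. Let $B'$ consist of the first $s$ rows of the Jacobian dual of $\varphi$. Then $\J$ is generated by $\L$ and an ideal
$$\Q\subseteq I_s(B')\,k[x_{s+1},\ldots,x_d,T_1,\ldots,T_n].$$
The ideal $\Q$ consists of the combinations of the maximal minors of $B'$ whose coefficients are the initial term of a solution of the linear recurrence \eqref{recurrence}.
\end{thmx}

Thus the nonlinear equations involve only $d-s$ of the variables $x_i$. The equations found in \cite{CPW,CPW2} come from the solutions which vanish after their initial term. In general we do not obtain a closed determinantal formula, and Remark~\ref{universal} indicates why one should not be expected.

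Much more can be said when $s=d-1$. Our second result has the hypotheses of the main theorems of \cite{CPW}, with the rank condition deleted.

\begin{thmx}[Section~\ref{mainsection}]\label{thmB}
Let $k$ be any field, let $d\geq3$, and let $E$ be an $R$-module of projective dimension one and rank $e>0$. Assume that $E$ has a linear $n\times(n-e)$ presentation matrix $\varphi$ with $I_1(\varphi)=(x_1,\ldots,x_d)$, and that $E$ satisfies $G_{d-1}$ but not $G_d$. Write $\F(E)=k[T_1,\ldots,T_n]/Q$, and let $\Sigma$ be the set of minimal primes of $\fitt_{d+e-2}(E)$.
\begin{itemize}
\item[(a)] The module $E$ is of fiber type, that is, $\J=\L+(Q)$. Moreover, every power of $E$ has a linear resolution, and $\dim\F(E)=d+e-1$.
\item[(b)] One has $\depth\R(E)=\depth\F(E)+1$.
\item[(c)] The following are equivalent:
\begin{itemize}
\item[(1)] $\R(E)$ is Cohen--Macaulay;
\item[(2)] $\F(E)$ is Cohen--Macaulay;
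\item[(3)] $\R(E_\p)$ is Cohen--Macaulay for all $\p\in\Sigma$;
\item[(4)] $E_\p$ has reduction number at most $d-2$ for all $\p\in\Sigma$;
\item[(5)] $\deg\F(E)+\dim_kQ_{d-1}=\binom{n-e}{d-1}$.
\end{itemize}
\item[(d)] If these conditions hold, then $\J=\L:\fitt_{d+e-2}(E)=\L+I_d(B)+(Q_{d-1})$.
\end{itemize}
\end{thmx}

The forms in $Q_{d-1}$ are written down in Proposition~\ref{localglobal}, and the main theorems of \cite{CPW} are recovered in Remark~\ref{rankone}. For ideals in three variables, the linearity of the powers is known (see \cite{EHU06}), as is the value of $\dim\F(I)$ \cite[2.4]{DRS18}. In that case \cite[2.10]{DRS18} shows that (1) and (2) are equivalent \textit{assuming} (4). Theorem~\ref{thmB} shows that (4) is in fact necessary and sufficient for both.

It is natural to hope that $G_{d-1}$ could be dropped as well, and \cite[Question 3.13]{CPW} asks whether $\J=\L:\p^r$ when $\Sigma=\{\p\}$ and $\varphi$ has rank $r$ modulo $\p$. Neither is the case.

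\begin{thmx}[Section~\ref{examples}]\label{thmC}
Let $k$ be algebraically closed. There are linearly presented perfect ideals $I$ of height two with each of the following properties.
\begin{itemize}
\item[(a)] For any $d\geq4$: the ideal $I$ satisfies $G_{d-2}$, is not of fiber type, and has a power which is not linearly presented. Moreover, $\R(I)$ is not Cohen--Macaulay, although $\F(I)$ is, and although $\R(I_\q)$ is for every prime $\q\neq(x_1,\ldots,x_d)$.
\item[(b)] For $d=3$ and any $t\geq1$: one has $\Sigma=\{\p\}$, the matrix $\varphi$ has rank two modulo $\p$, and $\R(I)$ is Cohen--Macaulay, but $\J\neq\L:\p^t$.
\end{itemize}
\end{thmx}

The proof of Theorem~\ref{thmA} reads the torsion of the symmetric algebra from the top local cohomology of a Koszul complex, and makes it explicit by means of a Bezoutian. Both ideas come from Jouanolou's theory of Morley forms \cite{Jouanolou}. They were applied to Rees algebras in \cite{KPU17}, and related descriptions by differential equations appear in \cite{CidRuiz,Roy}. In those applications the torsion is supported at the maximal ideal. Here we work over a Noether normalization of its support. For Theorem~\ref{thmB}, we compare $E$ with a general hyperplane section, to which the theorem of Morey and Ulrich applies.

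The paper is organized as follows. Section~\ref{prelim} fixes notation and collects the results we quote. Theorem~\ref{thmA} is proved in Section~\ref{generalsection} and Theorem~\ref{thmB} in Section~\ref{mainsection}. Section~\ref{examples} contains the examples which prove Theorem~\ref{thmC}.

\section{Preliminaries}\label{prelim}

Throughout, $R=k[x_1,\ldots,x_d]$ and $\m=(x_1,\ldots,x_d)$. We let $\varphi$ be an $n\times m$ matrix of linear forms of rank $m$, with $e=n-m>0$, and we set $E=\coker\varphi$. Thus $E$ has rank $e$, and we take it to be generated in degree zero. Perfect ideals of height two correspond to the case where $e=1$ and $\hgt I_m(\varphi)=2$.

\subsection{Blowup algebras}
Let $P=k[T_1,\ldots,T_n]$ and $\n=(T_1,\ldots,T_n)$. The ring $S=R\otimes_kP$ is bigraded by the $x$-degree and the $T$-degree. For a bigraded module $M$, we write $M_j$ for its component of $T$-degree $j$, which is a graded $R$-module. The \textit{Jacobian dual} of $\varphi$ is the $d\times m$ matrix $B$ of linear forms in $P$ such that
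$$[\ell_1\ldots\ell_m]:=[T_1\ldots T_n]\cdot\varphi=[x_1\ldots x_d]\cdot B.$$
Let $\L=(\ell_1,\ldots,\ell_m)$ and let $K$ be the Koszul complex of $\ell_1,\ldots,\ell_m$ over $S$. The symmetric algebra of $E$ is $\S=S/\L$. We denote its $R$-torsion by $\A=\J/\L$, so that the Rees algebra is $\R=\R(E)=S/\J$, a domain of dimension $d+e$. The modules $\R_j$ are the \textit{powers} of $E$. By Cramer's rule, $\m I_d(B)\subseteq\L$.

The special fiber ring is $\F=\F(E)=\R/\m\R=P/Q$, where $Q=\J\cap P$. It is a subring of $\R$, hence a domain. Its dimension is the analytic spread $\ell(E)$, which is at most $d+e-1$. For a module $M$ over a local ring with infinite residue field, the \textit{reduction number} $r(M)$ is the least $r$ such that $\F(M)$, modulo some system of parameters of degree one, vanishes in degree $r+1$. We refer to \cite{SUV03} for these notions.

\subsection{Fitting ideals}
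The module $E$ satisfies $G_s$ if and only if $\hgt I_{m-j+1}(\varphi)\geq j+1$ for $1\leq j\leq s-1$. In this case the ideal
$$\cc=\fitt_{s+e-1}(E)=I_{m-s+1}(\varphi)$$
has height at least $s$, and it controls the difference between $\S$ and $\R$.

\begin{prop}[{\cite[Prop.~3 and 4]{Avramov}}]\label{avramov}
If $E$ satisfies $G_s$ and $\q$ is a prime of $R$ not containing $\cc$, then $K_\q$ is acyclic and $\A_\q=0$.
\end{prop}

Note that if $\A_\q=0$, then $E_\q$ has no proper reduction. Indeed, if $U$ is a reduction, then the symmetric algebra of $E_\q/U$ vanishes in large degrees.

We will use the following facts on the maximal minors of a $p\times q$ matrix $C$ with $p\leq q$; see \cite[A2.6]{Eisenbud}. If $I_p(C)$ is a proper ideal, then its height is at most $q-p+1$. Suppose that equality holds and that $C$ has linear entries in a polynomial ring. Then $I_p(C)$ is a Cohen--Macaulay ideal with a linear resolution and $\binom qp$ minimal generators. Moreover, the kernel of $C$ is generated by the Cramer relations attached to the sets of $p+1$ columns.

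\begin{thm}[{\cite[1.3]{MU96}, \cite[4.11]{SUV03}}]\label{MU}
If $d\geq2$ and $E$ satisfies $G_d$, then $\R$ is Cohen--Macaulay and $\J=\L+I_d(B)$.
\end{thm}

If in addition $m\geq d$, then $I_d(B)=Q$ is a prime ideal of height $m-d+1$, since $\ell(E)\leq d+e-1$.

\subsection{Regularity}
The two lemmas below are well known, and we prove them in the form we need. The first goes back to \cite{GLP}; see also \cite{EHU06}. For the second, compare \cite[4.2]{SUV03}.

\begin{lemma}\label{GLP}
Let $G_\bullet$ be a finite complex of finitely generated graded free $R$-modules in nonnegative homological degrees, with $G_i$ generated in degree $i$. If $\dim H_i(G_\bullet)\leq1$ for all $i\geq1$, then $\reg H_0(G_\bullet)\leq0$.
\end{lemma}

\begin{proof}
Consider the spectral sequence $H^p_\m(H_q(G_\bullet))\Rightarrow H_{d-p+q}(H^d_\m(G_\bullet))$. No differential enters $H^p_\m(H_0(G_\bullet))$, and those leaving it land in subquotients of $H^{p+q+1}_\m(H_q(G_\bullet))=0$ with $q\geq1$. Hence $H^p_\m(H_0(G_\bullet))$ is a subquotient of $H^d_\m(G_{d-p})$, which vanishes in degrees greater than $-p$.
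\end{proof}

\begin{lemma}\label{CMreg}
Let $O$ be a regular local ring of dimension $c\geq1$ with infinite residue field, and let $M$ be a finitely generated $O$-module of rank $e>0$ such that $\R(M)$ is Cohen--Macaulay. Then $r(M)\leq c-1$, and the defining ideal of $\R(M)$ is generated in degrees at most $c$.
\end{lemma}

\begin{proof}
Write $H^q_+$ for the local cohomology of $\R(M)$ with respect to $\R(M)_+$. We claim that $(H^q_+)_j=0$ for all $q$ and all $j>-e$. Over a field this is clear, as the Rees algebra is a polynomial ring in $e$ variables. By induction on the dimension, we may therefore assume that these $O$-modules have finite length. They then agree with the corresponding components of the local cohomology with respect to the homogeneous maximal ideal, which vanishes for $q<c+e$. As $H^q_+=0$ for $q>\ell(M)$ and $\ell(M)\leq c+e-1$, the claim follows.

Now let $u$ be a sequence of linear forms generating $\R(M)_+$ up to radical. The spectral sequence $H_{i+q}(u;H^q_+)\Rightarrow H_i(u;\R(M))$ shows that the Koszul homology $H_i(u;\R(M))$ vanishes in degrees greater than $i+c-1$. Take $i=0$ with $u$ generating a minimal reduction, and $i=1$ with $u$ generating $\R(M)_1$.
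\end{proof}

\section{Linearly presented modules satisfying \texorpdfstring{$G_s$}{Gs}}\label{generalsection}

In this section we determine $\J$ under the following assumptions.

\begin{set}\label{generalsetting}
Assume that $E$ satisfies $G_s$, where $2\leq s\leq d$, and that $R/\cc$ is a finite module over $A=k[x_{s+1},\ldots,x_d]$. Let $B'$ be the matrix formed by the first $s$ rows of $B$, and write
$$\ell_j=x_1B_{1j}+\cdots+x_sB_{sj}+\lambda_j,\qquad\text{with }\lambda_j\in A[T]:=A\otimes_kP.$$
\end{set}

Since $\hgt\cc\geq s$, the finiteness assumption holds in general coordinates when $k$ is infinite.

Let $\Lambda$ be the exterior algebra of the free $A[T]$-module with basis $v_1,\ldots,v_m$. For $1\leq i\leq s$, let $\partial_i$ be contraction with the $i$th row of $B'$, and let $\partial_0$ be contraction with $[\lambda_1\ldots\lambda_m]$. The differential of $K$ is thus $\partial=\partial_0+\sum_{i=1}^s x_i\partial_i$. Let $\Delta\colon\Lambda^s\to A[T]$ be the linear map sending $v_\sigma$ to the minor $\det B'_\sigma$, for each set $\sigma$ of $s$ columns.

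\begin{defn}
A \textit{solution} is a family $(\xi_\alpha)_{\alpha\in\mathbb N^s}$ of elements of $\Lambda^s$, of bounded $T$-degree, such that
\begin{equation}\label{recurrence}
\partial_0\xi_\alpha+\partial_1\xi_{\alpha+\epsilon_1}+\cdots+\partial_s\xi_{\alpha+\epsilon_s}=0\qquad\text{for all }\alpha\in\mathbb N^s,
\end{equation}
where $\epsilon_1,\ldots,\epsilon_s$ are the unit vectors. We let $\Q$ be the ideal of $A[T]$ consisting of the elements $\Delta(\xi_0)$, as $(\xi_\alpha)$ ranges over all solutions.
\end{defn}

\begin{prop}\label{containment}
With the assumptions of Setting~\ref{generalsetting}, we have $\Q\subseteq\J$.
\end{prop}

\begin{proof}
Up to sign, $\Delta$ is the product of the anticommuting maps $\partial_1,\ldots,\partial_s$. Omitting $\partial_i$ and adjusting the sign gives a map $\Delta_i$ with $\Delta_i\partial_i=\Delta$, and with $\Delta_i\partial_j=0$ for $1\leq j\leq s$, $j\neq i$. For a solution $(\xi_\alpha)$, applying $\Delta_i$ to \eqref{recurrence} yields
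$$x_i\Delta(\xi_\alpha)-\Delta(\xi_{\alpha+\epsilon_i})=x_i\Delta(\xi_\alpha)+\Delta_i\partial_0(\xi_\alpha)=\Delta_i\partial(\xi_\alpha)\in\L.$$
Hence $x^\alpha\Delta(\xi_0)\equiv\Delta(\xi_\alpha)$ modulo $\L$. As the $T$-degrees are bounded, the cyclic $R$-submodule of $\S$ generated by $\Delta(\xi_0)$ is finite over $A$. It is therefore a torsion $R$-module.
\end{proof}

For the reverse containment we need a concrete model of local cohomology. For $1\leq i\leq s$, choose a homogeneous $g_i\in A[x_i]\cap\sqrt{\cc}$ which is monic of positive degree in $x_i$, and let $\g=(g_1,\ldots,g_s)$. Let
$$D=\{f\in\Hom_A(R,A)\mid f(\g^j)=0\text{ for }j\gg0\},$$
a graded $R$-module via $(rf)(r')=f(rr')$. On $R\otimes_AD$, write $x_i$ for the action on the first factor and $x_i'$ for the action on the second. Let $C$ be the Koszul complex of $x_1-x_1',\ldots,x_s-x_s'$ on $R\otimes_AD$, viewed as a complex of $R$-modules through the first factor. Finally, let $\check C=(R\to\bigoplus R_{g_i}\to\cdots)$ be the \v Cech complex, which computes $H^\bullet_\g$.

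\begin{lemma}\label{cech}
The map $r\otimes f\mapsto rf$ makes $C$ a resolution of $D$. Moreover, there is an $R$-linear quasi-isomorphism $C\to\check C$, sending $C_{s-i}$ to $\check C^i$, whose component $C_s=R\otimes_AD\to R$ is $r\otimes f\mapsto r\cdot f(1)$.
\end{lemma}

\begin{proof}
The modules and complexes involved are tensor products over $A$ of their analogues for the rings $A[x_i]$, and all of these are flat over $A$. Hence we may assume that $s=1$, and write $x$ and $g$ for $x_1$ and $g_1$. The first assertion then holds for any $A[x]$-module.

For $f\in\Hom_A(R,A)$, let $\hat f=\sum_{j\geq0}f(x^j)x^{-j-1}\in A((x^{-1}))$. Then
$$x\hat f-\widehat{xf}=f(1),$$
so $f\mapsto\hat f$ induces an $R$-isomorphism of $\Hom_A(R,A)$ onto $A((x^{-1}))/R$. Since $g$ is monic, it is a unit in $A((x^{-1}))$, and this isomorphism identifies $D$ with $R_g/R$. By the displayed identity, the maps $r\otimes f\mapsto r\cdot f(1)$ and $r\otimes f\mapsto r\hat f$ form a morphism from $C$ to $(R\to R_g)$. On homology it induces the isomorphism $D\cong R_g/R$.
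\end{proof}

An element $\xi$ of $K_s\otimes_RD$ may be viewed as an $A$-linear map $R\to\Lambda^s$. It is a cycle exactly when the elements $\xi_\alpha=\xi(x_1^{\alpha_1}\cdots x_s^{\alpha_s})$ satisfy \eqref{recurrence}. We can now prove Theorem~\ref{thmA}.

\begin{thm}\label{general}
With the assumptions of Setting~\ref{generalsetting}, the assignment $\xi\mapsto\Delta(\xi_0)$ induces an isomorphism of $S$-modules $H_s(K\otimes_RD)\cong\A$. In particular, every element of $\J$ is congruent modulo $\L$ to an element of $\Q$, and
$$\J=\L+\Q S.$$
\end{thm}

\begin{proof}
By Proposition~\ref{avramov}, we have $\A=H^0_\g(\S)$, and $H_q(K)$ is $\g$-torsion for $q\geq1$. Hence, in the spectral sequence $H^p_\g(H_q(K))\Rightarrow H_{q-p}(K\otimes_R\check C)$, only terms with $p=0$ or $q=0$ are nonzero. It follows that the projection $\check C\to R$ maps $H_0(K\otimes_R\check C)$ isomorphically onto $\A\subseteq H_0(K)$. As $K$ is a bounded complex of free $R$-modules, Lemma~\ref{cech} gives isomorphisms
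$$H_s(K\otimes_RD)\longleftarrow H_s(K\otimes_RC)\longrightarrow H_0(K\otimes_R\check C)\longrightarrow\A.$$
It remains to compute their composite.

The complex $K\otimes_RC$ is the Koszul complex, on $(R\otimes_AD)\otimes_kP$, of the operators $\ell_j$ and $x_i-x_i'$. Let $v_j$ and $w_i$ be the corresponding exterior generators, and put
$$v_j'=v_j-\sum_{i=1}^sB_{ij}w_i.$$
The boundary of $v_j'$ is $\lambda_j+\sum_i x_i'B_{ij}$, which is the action of $\ell_j$ through the factor $D$. Thus, if $\xi=\sum_\sigma v_\sigma\otimes f_\sigma$ is a cycle of $K\otimes_RD$, with $f_\sigma\in D\otimes_kP$, then $\sum_\sigma v'_\sigma\otimes(1\otimes f_\sigma)$ is a cycle of $K\otimes_RC$ lifting $\xi$. Its component in $K_0\otimes_RC_s$ is the coefficient of $w_1\wedge\cdots\wedge w_s$, namely $(-1)^s\sum_\sigma\det B'_\sigma\cdot(1\otimes f_\sigma)$. By Lemma~\ref{cech}, its image in $\A$ is, up to a fixed sign, the class of $\sum_\sigma f_\sigma(1)\det B'_\sigma=\Delta(\xi_0)$. This proves the first assertion, and the others follow from it and Proposition~\ref{containment}.
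\end{proof}

The equations of lowest $T$-degree have a simpler description. Let $\omega$ be the cokernel of the transpose of $\varphi$, generated in degree zero by the images of the dual basis $v_1^*,\ldots,v_m^*$.

\begin{cor}\label{lowest}
With the assumptions of Setting~\ref{generalsetting}, we have $\A_j=0$ for $j<s$. Moreover, there is an isomorphism of graded $R$-modules
$$\Hom_A\big({\textstyle\bigwedge^s}\omega,A\big)\longrightarrow\A_s,\qquad\eta\longmapsto\sum_\sigma\eta(v^*_\sigma)\det B'_\sigma,$$
and both modules are annihilated by $\cc$.
\end{cor}

\begin{proof}
We first recall why $\cc$ annihilates $\bigwedge^s\omega$. Let $\theta$ be the wedge product of $m-s+1$ rows of $\varphi$. Then $\theta\wedge v_\sigma^*=0$, as it has degree $m+1$. Contracting this equality with $v_\tau$, where $|\tau|=m-s+1$, shows that the corresponding minor of $\varphi$ annihilates the image of $v_\sigma^*$ in $\bigwedge^s\omega$.

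Now $K_s$ begins in $T$-degree $s$, while $K_{s+1}$ begins in $T$-degree $s+1$. In $T$-degree $s$, the cycles of $K_s\otimes_RD$ are the $A$-linear functionals on $\bigwedge^s\omega$ which vanish on a power of $\g$, and the latter condition is automatic. The claims follow from Theorem~\ref{general}.
\end{proof}

\begin{rem}
If $\sqrt\cc=(x_1,\ldots,x_s)$, we may take $g_i=x_i$, so the solutions with finite support suffice. Those supported at $\alpha=0$ are the cycles of $\partial_0$. Under the rank condition of \cite{CPW2}, the row $[\lambda_1\ldots\lambda_m]$ is either $[0\ldots0\ \lambda_m]$ or $T_n\cdot[0\ldots0\ x_{s+1}\ldots x_d]$. Applying $\Delta$ to the cycles of $\partial_0$ then gives the two sets of determinantal equations in \cite[Theorem A]{CPW2}.
\end{rem}

\section{Linearly presented modules satisfying \texorpdfstring{$G_{d-1}$}{G(d-1)}}\label{mainsection}

We now turn to Theorem~\ref{thmB}, and work in the following setting.

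\begin{set}\label{mainsetting}
Assume that $k$ is algebraically closed, that $d\geq3$, that $I_1(\varphi)=\m$, and that $E$ satisfies $G_{d-1}$ but not $G_d$. Let $\delta=d+e-1$, let $\cc=\fitt_{d+e-2}(E)=I_{m-d+2}(\varphi)$, and let $\Sigma$ be the set of minimal primes of $\cc$. Assume that $x_d$ is a general linear form.
\end{set}

The ideal $\cc$ has height $d-1$, so $\Sigma$ is a nonempty finite set of points of $\mathbb P^{d-1}$. Also $m\geq d$, because $\cc$ is a proper ideal different from $I_1(\varphi)$. Setting~\ref{generalsetting} applies with $s=d-1$ and $A=k[x_d]$, and $B'$ is obtained from $B$ by deleting the last row.

\begin{rem}\label{field}
The assumption on $k$ does not restrict Theorem~\ref{thmB}. The rings $\S$, $\R$ and $\F$ commute with field extensions, which preserve heights, depths, Hilbert functions and the Cohen--Macaulay property. For $\p\in\Sigma$, the residue field of $R_\p$ is infinite. The inequality $r(E_\p)\leq d-2$ says that a certain Zariski open set of systems of parameters of $\F(E_\p)$ is nonempty, and this does not change when that field is extended.
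\end{rem}

We use the hyperplane $x_d=0$ and its complement. Since $x_d$ is general, the module $\overline E=E/x_dE$ over $k[x_1,\ldots,x_{d-1}]$ has rank $e$, satisfies $G_{d-1}$, and has Jacobian dual $B'$. By Theorem~\ref{MU}, its Rees algebra $\overline\R$ is a Cohen--Macaulay domain of dimension $\delta$, defined by $I_{d-1}(B')$ and the image $\overline\L$ of $\L$. Its special fiber ring
$$\overline\F=P/I_{d-1}(B')$$
is a Cohen--Macaulay domain of dimension $\delta-1$ and regularity $d-2$.

For a graded $R$-module $M$, let $M^\flat=M/(x_d-1)M$, which is the degree zero part of $M_{x_d}$. For a point $\p$ of the chart $x_d\neq0$, let $M_{(\p)}$ be the localization of $M^\flat$ at that point. The map $R_{(\p)}\to R_\p$ is flat and local, and its closed fiber is a field. Hence we may pass freely between $E_{(\p)}$ and $E_\p$.

\subsection{The defining ideal of \texorpdfstring{$\R(E)$}{R(E)}}

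\begin{thm}\label{fibertype}
With the assumptions of Setting~\ref{mainsetting}, we have $\J=\L+QS$ and $Q\subseteq I_{d-1}(B')$. Moreover, $\S_j$ and $\R_j$ have linear resolutions over $R$ for all $j$.
\end{thm}

\begin{proof}
Since $\J$ is a bihomogeneous prime not containing $x_d$, we have $\J\cap P[x_d]=Q\,P[x_d]$. As $\Q\subseteq\J\cap P[x_d]$, Theorem~\ref{general} gives $\J=\L+QS$. Taking components of $x$-degree zero in $\J=\L+\Q S$ gives $Q\subseteq I_{d-1}(B')$.

By Proposition~\ref{avramov}, Lemma~\ref{GLP} applies to the strand of $K$ in $T$-degree $j$, so $\reg\S_j\leq0$. Since $\dim\A_j\leq1$, the map $H^i_\m(\S_j)\to H^i_\m(\R_j)$ is surjective for $i\geq1$. As $H^0_\m(\R_j)=0$, we obtain $\reg\R_j\leq0$. Both modules are generated in degree zero, so their resolutions are linear.
\end{proof}

We next compare $Q$ with the expected equations $I_d(B)$.

\begin{lemma}\label{socle}
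Let $P'$ be the quotient of $P$ by a possibly empty sequence of linear forms which is regular on $\overline\F$. An element $q\in P'$ satisfies $x_dq\in\L(R\otimes_kP')$ if and only if $q\in I_d(B)P'$.
\end{lemma}

\begin{proof}
Suppose that $x_dq=\sum\gamma_j\ell_j$, where we may take $\gamma\in(P')^m$. Comparing the coefficients of the $x_i$ shows that $B'\gamma=0$, and that $q$ is the product of the last row of $B$ with $\gamma$. Since $I_{d-1}(B')P'$ has height $m-d+2$, the vector $\gamma$ is a combination of Cramer relations. The last row of $B$ takes each of these to a maximal minor of $B$, up to sign. The converse is Cramer's rule.
\end{proof}

\begin{prop}\label{localglobal}
With the assumptions of Setting~\ref{mainsetting}, there is an exact sequence of graded $P$-modules
$$0\longrightarrow I_d(B)\longrightarrow Q\longrightarrow\A^\flat=\bigoplus_{\p\in\Sigma}\A_{(\p)}\longrightarrow0.$$
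Moreover, $Q_j=0$ for $j<d-1$, and $\eta\mapsto\sum_\sigma\eta(v^*_\sigma)\det B'_\sigma$ is an isomorphism onto $Q_{d-1}$ from the $k$-dual of the finite dimensional vector space $\bigoplus_{\p\in\Sigma}\big(\bigwedge^{d-1}\omega\big)_{(\p)}$.
\end{prop}

\begin{proof}
By Theorem~\ref{general}, each element of $\A$ is the class of an element of $Q\,P[x_d]$. Hence $Q\to\A^\flat$ is surjective. If $q$ is in the kernel, then its class in $\S$ is annihilated by powers of $x_d$ and of $\cc$, so it lies in $H^0_\m(\S)$. By Theorem~\ref{fibertype}, this module is concentrated in $x$-degree zero. Thus $x_dq\in\L$, and Lemma~\ref{socle} identifies the kernel with $I_d(B)$.

The remaining claims follow from Corollary~\ref{lowest} in $x$-degree zero. Indeed, $W=\bigwedge^{d-1}\omega$ is a finite graded $k[x_d]$-module generated in nonnegative degrees. So setting $x_d=1$ identifies the degree zero part of $\Hom_A(W,A)$ with $\Hom_k(W^\flat,k)$.
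\end{proof}

\begin{prop}\label{spread}
With the assumptions of Setting~\ref{mainsetting}, we have $\ell(E_\p)=\delta-1$ for all $\p\in\Sigma$, and $\ell(E)=\delta$.
\end{prop}

\begin{proof}
Let $l=\ell(E_\p)$, so that $l\leq\delta-1<\mu(E_\p)$, and let $U$ be a reduction of $E_\p$ with $l$ generators. Then $E_\p/U$ is nonzero, and it has finite length by Proposition~\ref{avramov}. It is presented by an $n\times(m+l)$ matrix, so $d-1\leq m+l-n+1$. Thus $l=\delta-1$.

The ring $\F(E_{(\p)})$ is a quotient of $\F$ in which the entries of $[T_1\ldots T_n]\cdot\varphi(\p)$ vanish. Here $\varphi(\p)$, the value of $\varphi$ at the point $\p$, is nonzero because $I_1(\varphi)=\m$. Since $\F$ is a domain and $Q_1=0$, we conclude that $\dim\F\geq\delta$. The opposite inequality always holds.
\end{proof}

\subsection{The Cohen--Macaulay property}

By Theorem~\ref{fibertype} and Proposition~\ref{spread},
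$$N=I_{d-1}(B')/Q$$
is a nonzero ideal of the domain $\F$, generated in degree $d-1$. As $(x_1,\ldots,x_{d-1})I_{d-1}(B')\subseteq\overline\L$, it is also the kernel of the natural map $\R/x_d\R\to\overline\R$. We thus have two exact sequences
\begin{equation}\label{sequences}
0\to N\to\F\to\overline\F\to0\qquad\text{and}\qquad0\to N\to\R/x_d\R\to\overline\R\to0.
\end{equation}
If $N$ is Cohen--Macaulay, the first sequence shows that $\depth\F\geq\delta-1$. To gain the last unit of depth, we cut $\F$ by the entries of a general column of $B'$.

\begin{prop}\label{key}
With the assumptions of Setting~\ref{mainsetting}, if $N$ is Cohen--Macaulay, then so is $\F$.
\end{prop}

\begin{proof}
Let $v\in k^m$ be general, and let $\bb$ be the ideal generated by the entries $b_1,\ldots,b_{d-1}$ of $B'v$. In $\mathbb A^n$, consider $X=V(Q)$, $\overline X=V(I_{d-1}(B'))$ and $Y=X\cap V(I_{d-1}(B))$, so that $Y\subseteq\overline X\subsetneq X$.

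\smallskip
\textit{Step 1. We have $\dim(X\cap V(\bb))\leq e$ and $\dim(Y\cap V(\bb))\leq e-1$.} Since $\J=\L+QS$, the fiber of $V(\J)\to X$ over a point $t$ is the left kernel of $B(t)$. Over $Y$ these fibers have dimension at least two. The preimage of $Y$ is a proper closed subset of the irreducible variety $V(\J)$ of dimension $\delta+1$. Hence $\dim Y\leq\delta-2$.

Let $X_j\subseteq X$ be the locus where $B'$ has rank $j$. Similarly, the fibers of $\operatorname{Spec}\overline\R\to\overline X$ over $X_j$ have dimension $d-1-j$. Since $\dim\overline\R=\dim\overline X+1$, the loci $X_j$ with $j\leq d-3$ lie in a proper closed subset of $\overline X$. For these $j$ we obtain $\dim X_j+d-1-j\leq\delta-1$. Altogether,
$$\dim X_j\leq e+j\qquad\text{and}\qquad\dim(Y\cap X_j)\leq e-1+j\qquad\text{for all }j.$$
If $Z\subseteq X_j$ is locally closed, then $\{(t,v)\in Z\times k^m\mid B'(t)v=0\}$ has dimension $\dim Z+m-j$. So $\dim(Z\cap V(\bb))\leq\dim Z-j$ for general $v$, and the claim follows.

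\smallskip
\textit{Step 2. The sequence $b_1,\ldots,b_{d-1}$ is regular on $\F$.} It suffices to show that $\depth\F_\q\geq d-1$ for every prime $\q$ of $\F$ containing $\bb$. By \eqref{sequences}, we have $\depth\F_\q\geq\hgt\q-1$, and by Step 1 we have $\hgt\q\geq d-1$. Hence we may assume that $\hgt\q=d-1$, in which case $\q$ does not contain $I_{d-1}(B)$, again by Step 1.

Let $N^{(i)}\subseteq\F$ be generated by the maximal minors of the matrix obtained from $B$ by deleting row $i$. Since $[x_1\ldots x_d]\cdot B=0$ in the domain $\R$, Cramer's rule gives $x_dN^{(i)}=x_iN$, so $N^{(i)}\cong N$. For some $i$ we have $N^{(i)}_\q=\F_\q$. Therefore $\F_\q\cong N_\q$ is Cohen--Macaulay, as required.

\smallskip
\textit{Step 3. The ring $\overline\F/\bb\overline\F$ is Cohen--Macaulay of dimension $e$.} After column operations, we may assume that $B'v$ is a column of $B'$. The ring in question is then the quotient of the polynomial ring $P/\bb$, of dimension $n-d+1$, by the maximal minors of a $(d-1)\times(m-1)$ matrix. By Step 1, these minors generate an ideal of height at least $m-d+1$, which is the largest possible value.

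\smallskip
\textit{Step 4.} Suppose that $\F$ is not Cohen--Macaulay, so that $\depth\F=\delta-1$. Choose linear forms $z=z_1,\ldots,z_{e-1}$ which are regular on both $\F/\bb\F$ and $\overline\F/\bb\overline\F$, and let $\F'=\F/(\bb,z)\F$. Then $H^0_\n(\F')\neq0$. Since $\F'$ is the quotient of $\F$ by a regular sequence of $\delta-1$ linear forms, and since $H^{\delta-1}_\n(N)=0$, there are graded inclusions
$$H^0_\n(\F')\subseteq H^{\delta-1}_\n(\F)(1-\delta)\subseteq H^{\delta-1}_\n(\overline\F)(1-\delta).$$
As $\reg\overline\F=d-2$, it follows that $H^0_\n(\F')$ is concentrated in degrees at most $d-2$. On the other hand, $\overline\F/(\bb,z)\overline\F$ has depth one by Step 3. So $H^0_\n(\F')$ lies in the image of $N$, which begins in degree $d-1$. This is a contradiction.
\end{proof}

\begin{thm}\label{depththm}
With the assumptions of Setting~\ref{mainsetting}, we have $\depth\R-1=\depth N=\depth\F$.
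\end{thm}

\begin{proof}
Since $\overline\R$ is Cohen--Macaulay of dimension $\delta=\dim N$, the second sequence in \eqref{sequences} gives $\depth\R/x_d\R=\depth N$. Since $\overline\F$ is Cohen--Macaulay of dimension $\delta-1$, the first sequence gives $H^i_\n(N)\cong H^i_\n(\F)$ for $i\leq\delta-2$, and $H^{\delta-1}_\n(N)\subseteq H^{\delta-1}_\n(\F)$. Thus $\depth\F=\depth N$ when $\depth N\leq\delta-1$. The remaining case is Proposition~\ref{key}.
\end{proof}

It remains to decide when $N$ is Cohen--Macaulay. Let $u=u_1,\ldots,u_{\delta-1}$ be general linear forms in $P$. Then $u$ is a system of parameters of $\overline\F$, and also of each $\F(E_{(\p)})$ with $\p\in\Sigma$, by Proposition~\ref{spread}. Moreover, $u$ is a filter-regular sequence on $N$. Finally, the scheme $\Proj(\R^\flat/u\R^\flat)$ is finite, since $\Proj\R^\flat$ has dimension $\delta-1$.

\begin{prop}\label{defect}
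With the assumptions of Setting~\ref{mainsetting} and $u$ as above, we have
$$H^0_\n(N/uN)\cong\bigoplus_{\p\in\Sigma}\big(\R_{(\p)}/u\R_{(\p)}\big)_{\geq d-1}$$
and
\begin{equation}\label{count}
\binom m{d-1}=\deg\F+\dim_kQ_{d-1}+\sum_{\p\in\Sigma}\length\big(\R_{(\p)}/u\R_{(\p)}\big)_{d-1}.
\end{equation}
\end{prop}

\begin{proof}
The sequence $u$ is regular on $\overline\F$, and $\overline\F/u\overline\F$ vanishes in degrees at least $d-1$. Hence \eqref{sequences} gives $N/uN=(\F/u\F)_{\geq d-1}$. We claim that the natural map
\begin{equation}\label{comparison}
(\F/u\F)_j\longrightarrow(\R^\flat/u\R^\flat)_j
\end{equation}
is an isomorphism for $j\geq d-1$.

Let $P'=P/(u)$ and let $M$ be the quotient of $E$ by the elements $u$. It is presented by an $(m-d+2)\times m$ matrix $\psi$, and its symmetric algebra is $\S/u\S$. As $u$ generates a reduction of $\overline E$, Proposition~\ref{avramov} shows that $M/x_dM$ has finite length, so $\dim M\leq1$. Consider the strand of $K\otimes_PP'$ in $T$-degree $j$. Away from the support of $M$, the map $\psi$ is a split surjection with a kernel of rank $d-2$, and the only homology of the strand is $\bigwedge^j\ker\psi=0$. By Lemma~\ref{GLP}, the module $G=(\S/u\S)_j$ therefore has regularity at most zero.

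Since $G/x_dG$ has finite length, there is an exact sequence $0\to H^0_\m(G)\to G\to G_{x_d}\to H^1_\m(G)\to0$. By the regularity bound and Lemma~\ref{socle}, its degree zero part reads
$$0\longrightarrow(I_d(B)P')_j\longrightarrow P'_j\longrightarrow G^\flat\longrightarrow0.$$
By Proposition~\ref{localglobal}, the ideal $Q$ contains $I_d(B)$ and maps onto $\A^\flat$. Factoring out the image of $Q_j$ thus shows that \eqref{comparison} is an isomorphism.

Consequently, $N/uN$ is the direct sum of the modules $(\R_{(\p)}/u\R_{(\p)})_{\geq d-1}$, over the finitely many points $\p$ in the support of $M$. If $\p\in\Sigma$, this summand has finite length, because $u$ generates a reduction of $E_{(\p)}$. If $\p\notin\Sigma$, then $\R_{(\p)}/u\R_{(\p)}$ is the symmetric algebra of $M_{(\p)}$. Its $\Proj$ is finite, so $M_{(\p)}$ is cyclic. In positive degrees, this algebra then agrees with a polynomial ring in one variable over an Artinian ring. So the summand has no $\n$-torsion, and its Hilbert function is constant in degrees at least $d-1$.

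This proves the first assertion. It also shows that $\dim_kN_{d-1}$ equals $\deg(N/uN)$ plus the sum of the lengths in \eqref{count}. Finally, $\deg(N/uN)=\deg N=\deg\F$, and $\dim_kN_{d-1}=\binom m{d-1}-\dim_kQ_{d-1}$.
\end{proof}

We are now ready to complete the proof of Theorem~\ref{thmB}.

\begin{thm}\label{CMthm}
With the assumptions of Setting~\ref{mainsetting}, conditions {\rm(1)--(5)} of Theorem~\ref{thmB} are equivalent. If they hold, then
$$\J=\L:\cc=\L+I_d(B)+(Q_{d-1}).$$
\end{thm}

\begin{proof}
Conditions (1) and (2) are equivalent by Theorem~\ref{depththm}. Clearly (1) implies (3), and (3) implies (4) by Lemma~\ref{CMreg}. Assume (4). The vanishing of $\F(E_\p)/(u)$ in degree $d-1$ is a nonempty open condition on $u$, so it holds for our general $u$, as in Remark~\ref{field}. By Nakayama's lemma the lengths in \eqref{count} are zero, which gives (5).

Assume (5). Then $\R_{(\p)}/u\R_{(\p)}$ vanishes in degree $d-1$, hence in all higher degrees, for every $\p\in\Sigma$. So $H^0_\n(N/uN)=0$ by Proposition~\ref{defect}. If $y$ is a filter-regular linear form on a finitely generated graded module $L$ and $H^0_\n(L/yL)=0$, then $H^0_\n(L)=yH^0_\n(L)$, and thus $H^0_\n(L)=0$. Applying this repeatedly shows that $u$ is regular on $N$, so $\depth N=\delta$. Now (1) follows from Theorem~\ref{depththm}.

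Suppose that these conditions hold. By Lemma~\ref{CMreg} and Corollary~\ref{lowest}, each $\A_{(\p)}$ is generated as a $P$-module by its component of degree $d-1$. Hence $Q=I_d(B)+(Q_{d-1})$ by Proposition~\ref{localglobal}, and Theorem~\ref{fibertype} gives the generators of $\J$. The ideal $\cc$ multiplies $I_d(B)$ into $\L$ by Cramer's rule, and it multiplies $Q_{d-1}$ into $\L$ by Corollary~\ref{lowest}. Thus $\J\subseteq\L:\cc$. The reverse containment holds since $\J$ is a prime ideal not containing $\cc$.
\end{proof}

\begin{rem}\label{rankone}
Suppose, as in \cite{CPW}, that in some coordinates $\varphi$ has rank one modulo $\p=(x_1,\ldots,x_{d-1})$. After column operations, the first $m-1$ columns of $\varphi$ present a module over $k[x_1,\ldots,x_{d-1}]$ satisfying $G_{d-1}$. Let $B''$ be its Jacobian dual. By Theorem~\ref{MU}, $I_{d-1}(B'')$ is a Cohen--Macaulay prime ideal of height $m-d+1$, and $\p I_{d-1}(B'')\subseteq\L$. It is thus contained in $Q$, which has the same height by Proposition~\ref{spread}. So $Q=I_{d-1}(B'')$. Theorems~\ref{fibertype} and \ref{depththm} now show that $\J=\L:\p=\L+I_{d-1}(B'')$ and that $\R$ is Cohen--Macaulay, which recovers \cite[Theorems A and B]{CPW}.
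\end{rem}

\section{Examples and questions}\label{examples}

In this section $k$ is algebraically closed and $e=1$. We first show that the hypothesis $G_{d-1}$ in Theorem~\ref{thmB} cannot be weakened. The next two examples prove Theorem~\ref{thmC}(a). Equations of $x$-degree one already appear in \cite{CPW2}, and we will see that every $x$-degree occurs.

\begin{ex}\label{sharp}
Let $d\geq4$, $s=d-2$, $a\geq1$ and $m=s+a$, and put $\p=(x_1,\ldots,x_s)$. Let $\varphi=\varphi'+\varphi''$, where $\varphi'$ is a general $(m+1)\times m$ matrix of linear forms in $x_1,\ldots,x_s$, and $\varphi''$ is zero except for the $a\times(a+1)$ block
$$\begin{pmatrix}x_{d-1}&x_d&&\\&\ddots&\ddots&\\&&x_{d-1}&x_d\end{pmatrix}$$
in its upper left corner. At a point outside $V(\p)$, the value of $\varphi$ becomes an arbitrary matrix as $\varphi'$ varies. By a dimension count, $V(I_{m-j+1}(\varphi))\setminus V(\p)$ is therefore empty or has codimension at least $j(j+1)$. It follows that $I=I_m(\varphi)$ is perfect of height two and satisfies $G_s$. Since $s(s+1)>d$, we also have $\sqrt\cc=\p$, where $\cc=I_{a+1}(\varphi)$. So Setting~\ref{generalsetting} applies with $A=k[x_{d-1},x_d]$.

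The module $\omega_\p$ is minimally generated by $s$ elements, so $(\bigwedge^s\omega)_\p\cong(R/\cc)_\p$. Border the upper left $a\times a$ block of $\varphi$ by the last column and by a row $i>a$. The resulting minor is congruent to $x_{d-1}^a\varphi_{im}$ modulo $\p^2$, and these $s+1$ entries $\varphi_{im}$ generate $\p$. Hence $\cc_\p=\p R_\p$, so that $\p\bigwedge^s\omega$ is a torsion $A$-module. Since $\omega/\p\omega\cong A^{s-1}\oplus(x_{d-1},x_d)^a(a)$, Corollary~\ref{lowest} gives
$$\A_s\cong\Hom_A\big({\textstyle\bigwedge^s}(\omega/\p\omega),A\big)\cong A(-a).$$
As $\A_j=0$ for $j<s$, the ideal $\J$ has a minimal generator of $x$-degree $a$ and $T$-degree $s$. Thus $I$ is not of fiber type. Moreover, $I^s$ has a minimal syzygy of degree $a$, so it is not linearly presented when $a\geq2$.
\end{ex}

\begin{ex}\label{sharpCM}
Take $a=2$ in Example~\ref{sharp}, so that $m=d$ and $n=d+1$. We have
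$$\L+\p S=\p S+(x_{d-1}T_1,\ x_dT_1+x_{d-1}T_2,\ x_dT_2).$$
Hence the minimal primes of $\L$ are $\J$, $\m S$ and $\mathfrak P=\p S+(T_1,T_2)$. All three have height $d$, so $\L$ is a complete intersection. Write $[\ell_1\ldots\ell_d]=[x_1\ldots x_s\ T_1\ T_2]\cdot C$, where the first $s$ rows of $C$ form $B'$ and the last two are the nonzero rows of $\varphi''$. Since $B'$ is general, $\det B\neq0$ and $\det C\notin\mathfrak P$. So $\L$ is generically reduced, hence reduced, and $\J$ is linked to $\m S\cap\mathfrak P$.

The ideal $\m S+\mathfrak P$ has height $d+2$, so $S/(\m S\cap\mathfrak P)$ is not connected in codimension one and is not Cohen--Macaulay. By linkage \cite{PS}, $\R(I)$ is not Cohen--Macaulay either. After localizing at a prime $\q\neq\m$ of $R$, the ideal $\m S\cap\mathfrak P$ becomes a complete intersection or the unit ideal, so $\R(I_\q)$ is Cohen--Macaulay. Finally, $S/\L$ is connected in codimension one, which forces $\hgt(\J+\m S)=d+1$. Thus $\F(I)$ is a domain of dimension $d=n-1$. It is a hypersurface ring, and hence Cohen--Macaulay.
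\end{ex}

From now on, let $R=k[x,y,z]$ and $\p=(x,y)$. Here the condition $G_{d-1}$ is automatic. Rank two is already enough to destroy the Cohen--Macaulay property.

\begin{ex}
The ideal $I=(x^3z,\,x^2yz,\,x^2y^2,\,xy^3,\,y^3z)$ has height two and Hilbert--Burch matrix
$$\varphi=\begin{pmatrix}y&0&0&0\\-x&y&0&0\\0&-z&y&0\\0&0&-x&z\\0&0&0&-x\end{pmatrix},$$
which has rank two modulo $\p$. The special fiber ring of $I_\p=(x^3,x^2y,y^3)R_\p$ is a cubic hypersurface ring, so $r(I_\p)=2$. By Theorem~\ref{thmB}, the ideal $I$ is of fiber type, but neither $\R(I)$ nor $\F(I)$ is Cohen--Macaulay.
\end{ex}

\begin{rem}\label{universal}
Let $\a$ be an $(x,y)$-primary ideal of $k[x,y]$, and suppose that the polynomials of degree at most $m-1$ span $k[x,y]/\a$, as they do for large $m$. Adding general points to $V(\a)$, we obtain a subscheme of $\mathbb P^2$ of degree $\binom{m+1}2$ which lies on no curve of degree $m-1$. Its ideal $I$ has a linear $(m+1)\times m$ Hilbert--Burch matrix. Moreover, $I_{(\p)}$ is the localization of $\a$, and $I$ is a complete intersection at all its other points.

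Thus, by Proposition~\ref{localglobal}, the torsion of the symmetric algebra of \textit{any} such ideal $\a$ occurs as $Q/I_3(B)$. A closed formula for $Q$ would therefore have to solve the defining equation problem for all of these ideals.
\end{rem}

Our last example proves Theorem~\ref{thmC}(b). For $t\geq2$, it answers \cite[Question 3.13]{CPW} in the negative.

\begin{ex}
Let $t\geq1$, $h=t+1$, $c=2h$ and $f=y-x^2$. The ideal $\a=(x,f)^c(f,x^h)^2$ of $k[x,y]$ is minimally generated by the $c+3$ elements
$$a_i=x^if^{c+2-i}\quad(0\leq i\leq c),\qquad a_{c+1}=x^{c+h}f,\qquad a_{c+2}=x^{c+2h}.$$
The vector space $(x,y)^{c+2}/\a$ is spanned by the elements $x^{c+2+b}$ with $0\leq b\leq2h-3$ and $x^{c+b}f$ with $1\leq b\leq h-1$. For $1\leq b\leq c+2$, we have the congruences
$$x^{c+2-b}y^b\equiv x^{c+2+b}+b\,x^{c+b}f,\qquad x^{c+4-b}y^{b-1}\equiv x^{c+2+b}+(b-1)\,x^{c+b}f$$
modulo $\a$. Hence the polynomials of degree at most $c+3$ span $k[x,y]/\a$.

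Let $I$ be the ideal given by Remark~\ref{universal} with $m=c+4$. Then $\Sigma=\{\p\}$, and the rank of $\varphi$ modulo $\p$ is $(c+5)-(c+3)=2$. The ideal $\a$ is a product of integrally closed ideals. By the theorems of Zariski and of Lipman and Teissier \cite[Ch.~14]{SH}, it is therefore integrally closed and has reduction number at most one. So $\R(I)$ is Cohen--Macaulay by Theorem~\ref{thmB}.

With variables $U_i$ corresponding to the $a_i$, the symmetric algebra of $\a$ is defined by
$$xU_i-fU_{i+1}\quad(0\leq i<c),\qquad x^hU_c-fU_{c+1},\qquad x^hU_{c+1}-fU_{c+2}.$$
All of these lie in the ideal $(f,x^h,U_0,\ldots,U_{c-1})$. The element $U_cU_{c+2}-U_{c+1}^2$ vanishes in the Rees algebra, but its product with $x^{h-1}=x^t$ is not in this ideal, even locally at $(x,y)$. Hence $\p^t\A\neq0$, that is, $\J\neq\L:\p^t$.
\end{ex}

For $s\leq d-2$, Theorem~\ref{thmA} gives the equations of $\R(E)$, but we do not obtain a criterion for the Cohen--Macaulay property. By Example~\ref{sharpCM}, the special fiber ring cannot provide one. However, the ring $A[T]/(\J\cap A[T])$ is defined for every $s$, and it equals $\F(E)[x_d]$ when $s=d-1$. This suggests the following extension of Theorem~\ref{depththm}.

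\begin{quest}
In Setting~\ref{generalsetting}, suppose that $I_1(\varphi)=\m$, that $s\leq d-2$, and that $E$ does not satisfy $G_{s+1}$. Do $\R(E)$ and $A[T]/(\J\cap A[T])$ have the same depth?
\end{quest}

\end{document}
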